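# Near-Optimal and Optimal Distortion Under Public-Spirited Voting

Claude

*Autonomous unpublished manuscript*

When every voter places weight at least $\gamma$ on the common good, COPELAND has distortion at most $(2-\gamma)^2/\gamma^2$ [Flanigan, Procaccia and Wang, 2023]. The order $1/\gamma^2$ is known to be necessary. We show that the bound itself can be improved for every $\gamma\in(0,1)$. A polynomial-time deterministic rule, which need not know $\gamma$, has distortion at most $(2-\gamma)/\gamma^2$. When the number of alternatives $m$ is unrestricted, this is within 6% of optimal for every $\gamma$, and asymptotically optimal as $\gamma\to0$. When $m\le 1/(5\gamma^2)$, we determine the optimal deterministic distortion exactly, by proving that the Condorcet cycle is the hardest profile. We also show that the cycle is not the hardest profile when $\gamma>\ln 2$ and $m$ is large. Finally, for unrestricted $m$, the optimal randomized distortion is exactly $(2-\gamma)/\gamma$.

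# 1 INTRODUCTION

Suppose that three voters have utilities $(75,0,3)$, $(0,15,0)$ and $(0,15,18)$ for alternatives $(a,b,c)$, so that the average utilities are $(25,10,7)$. Each voter gives equal weight to her own utility and to the average. With suitable tie-breaking, the ballots are $a\succ c\succ b$, $\;b\succ a\succ c$ and $c\succ b\succ a$. They form a Condorcet cycle, so by symmetry we may assume that a given deterministic rule elects $c$. The rule then loses a factor of $25/7$ in welfare.

The worst such factor is the rule's *distortion* [Procaccia and Rosenschein, 2006]. Flanigan, Procaccia and Wang [2023] introduced the *public-spirited* behavior in this example. They proved that if each voter puts weight at least $\gamma$ on the average, then COPELAND, like every uncovered set rule, has distortion at most $(2-\gamma)^2/\gamma^2$. At $\gamma=1/2$ this is $9$. Their bound is tight for COPELAND, which leaves the following question.

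> *What is the smallest distortion that any voting rule can guarantee at a given level of public spirit?*

At $\gamma=1/2$, with any number of alternatives, our results place the answer between $5.69$ and $6$ for deterministic rules, and at exactly $3$ for randomized rules.

## 1.1 Results and Contributions

Let $D_m(\gamma)$ be the optimal distortion of deterministic rules with $m$ alternatives, and define

$$B_m=\Big(1-\frac{\gamma}{m}\Big)^{-(m-1)},\qquad C_m(\gamma)=\frac1{1-(1-\gamma)B_m},\qquad C_\infty(\gamma)=\frac1{1-(1-\gamma)e^\gamma}.$$

**Section 3: Bounds for every level of public spirit.** We show that maximal lotteries have distortion at most $(2-\gamma)/\gamma$, and that no randomized rule does better for unrestricted $m$. Rounding a maximal lottery by a veto process gives a deterministic rule with distortion at most $(2-\gamma)/\gamma^2$, which improves on COPELAND by the factor $2-\gamma$. The Condorcet cycle gives $D_m(\gamma)\ge C_m(\gamma)$. For unrestricted $m$, these two deterministic bounds differ by a factor of at most $\min\{1.06,\,1+\gamma/6\}$.

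**Section 4: The exact deterministic optimum.** We prove that $D_m(\gamma)=C_m(\gamma)$ whenever $m\le1/(5\gamma^2)$. Together with Section 3, this gives

$$D_m(\gamma)=(1+O(\gamma))\,\frac{2m}{\gamma(2+m\gamma)}\qquad\text{uniformly in } m.$$

One might conjecture that $D_m(\gamma)=C_m(\gamma)$ always holds. We disprove this for every $\gamma>\ln2$. We do not determine $D_m(\gamma)$ exactly when $m>1/(5\gamma^2)$.

## 1.2 Related Work

**Public-spirited distortion.** Besides the bound for uncovered set rules, Flanigan et al. [2023] prove the bound $m(1-\gamma)/\gamma+1$ for PLURALITY, BORDA and MAXIMIN. The closest later work is by Bedaywi, Flanigan, Latifian and Shah [2025]. They determine the optimal single-winner distortion up to constant factors: $\Theta(\gamma^{-1}\min\{m,\gamma^{-1}\})$ for deterministic rules and $\Theta(\min\{m,\gamma^{-1}\})$ for randomized rules. Our contribution is the sharp constants and exact values. We claim no novelty for the use of cyclic profiles or maximal lotteries in this model.

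**Tools from metric distortion.** Maximal lotteries are due to Kreweras [1965] and Fishburn [1984]. Lemma 3.2, and the method of integrating it over level sets, come from Charikar, Ramakrishnan, Wang and Wu [2024]. Our key lemma is an analog of the biased metrics of Charikar and Ramakrishnan [2022]. Our rounding step is the FRACTIONALVETO procedure of Kizilkaya and Kempe [2022], which proves the ranking-matching lemma of Gkatzelis, Halpern and Shah [2020]. Ye [2026] mixes a maximal lottery with a veto-based lottery in the metric model. We instead use the maximal lottery as the input to the veto process.

# 2 MODEL

## 2.1 Public-Spirited Voters

There are $n$ voters and $m\ge2$ alternatives. Voter $i$ has utility $u_i(a)\ge0$ for alternative $a$, and not all utilities are zero. We write $\mathbb E_i$ and $\Pr_i$ for a uniformly random voter, and call $w(a)=\mathbb E_i\,u_i(a)$ the *welfare* of $a$.

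Fix $\gamma\in(0,1)$. Voter $i$ has public spirit $\gamma_i\in[\gamma,1]$. She submits a strict ranking $\succ_i$ in weakly decreasing order of the values

$$v_i(a)=(1-\gamma_i)u_i(a)+\gamma_i w(a).$$

The rankings form a *profile*. We write $c\preceq_i a$ if $c=a$ or $a\succ_i c$.

## 2.2 Voting Rules

A deterministic rule maps each profile to an alternative. A randomized rule maps it to a distribution over alternatives.

**Maximal lotteries.** Let $s(b,a)=\Pr_i[b\succ_i a]$ for $b\neq a$, and let $s(a,a)=1/2$. A distribution $q$ is a *maximal lottery* if $\sum_a q_a\,s(b,a)\le1/2$ for all $b$. One exists by the minimax theorem and can be found by linear programming.

**LOTTERYVETO.** Compute a maximal lottery $q$. Give each alternative $c$ a capacity $q_c$ and each voter a budget $1/n$. In a fixed order, each voter spends her whole budget, always reducing the capacity of her lowest-ranked alternative that has capacity left. The alternative exhausted last wins.

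This rule is deterministic, runs in polynomial time and does not depend on $\gamma$. It is Condorcet consistent, because a maximal lottery puts all its mass on a Condorcet winner when there is one.

## 2.3 Distortion

The distortion $\mathrm{dist}_m(f,\gamma)$ of a rule $f$ is the supremum of $\max_a w(a)$ divided by the expected welfare of the winner. The supremum ranges over all $n$, all utilities, all levels $\gamma_i\ge\gamma$ and all consistent profiles. We let $D_m(\gamma)$ and $R_m(\gamma)$ be its infimum over deterministic and randomized rules, respectively. All our lower bounds use $\gamma_i=\gamma$ for every voter.

# 3 DISTORTION BOUNDS FOR EVERY LEVEL OF PUBLIC SPIRIT

Table 1 collects the bounds of this section and the next.

| Rule | Upper bound | Lower bound |
|---|---|---|
| COPELAND, $m$ unrestricted [Flanigan et al., 2023] | $(2-\gamma)^2/\gamma^2$ | $(2-\gamma)^2/\gamma^2$ |
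| Best deterministic, $m$ unrestricted | $(2-\gamma)/\gamma^2$ (Thm. 3.4) | $C_\infty(\gamma)$ (Prop. 3.6) |
| Best deterministic, $m\le1/(5\gamma^2)$ | $C_m(\gamma)$ (Thm. 4.1) | $C_m(\gamma)$ (Prop. 3.6) |
| Best randomized, $m$ unrestricted | $(2-\gamma)/\gamma$ (Thm. 3.3) | $(2-\gamma)/\gamma$ (Prop. 3.5) |

Table 1. Bounds on the distortion when all voters have public spirit at least $\gamma$.

## 3.1 Key Lemma

Flanigan et al. compare two alternatives at a time. We use the same calculation, but let each voter compare $a$ with the highest-welfare alternative that she ranks weakly below it. The resulting inequality has a converse.

LEMMA 3.1. *(a) In every instance, every alternative $a$ satisfies*

$$w(a)\ \ge\ \gamma\,\mathbb E_i\max_{c\preceq_i a}w(c).\tag{1}$$

*(b) Fix a profile in which every alternative is ranked first by some voter. Every nonzero $w\ge0$ satisfying (1) is the welfare vector of utilities consistent with this profile, with all $\gamma_i=\gamma$.*

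PROOF. Let $M_i(a)=\max_{c\preceq_i a}w(c)$.

(a) If $c\preceq_i a$, then $(1-\gamma_i)u_i(a)+\gamma_iw(a)\ge v_i(c)\ge\gamma_iw(c)$. Hence

$$M_i(a)-w(a)\le\frac{1-\gamma_i}{\gamma_i}u_i(a)\le\frac{1-\gamma}{\gamma}u_i(a).$$

Averaging over $i$ gives (1).

(b) Start with $v_i(a)=\gamma M_i(a)$, which is consistent with the rankings. By (1), $\mathbb E_i v_i(a)\le w(a)$. For each $a$, raise $v_i(a)$ for one voter who ranks $a$ first until equality holds. This preserves consistency. The utilities $u_i(a)=(v_i(a)-\gamma w(a))/(1-\gamma)$ are nonnegative, have average $w(a)$, and induce the values $v_i(a)$. □

We normalize $\max_a w(a)=1$ from now on. It is often convenient to use the *regret* $h=(1-w)/(1-\gamma)$. It has minimum $0$, and (1) is equivalent to

$$h(a)\ \le\ 1+\gamma\,\mathbb E_i\min_{c\preceq_i a}h(c).\tag{2}$$

## 3.2 Upper Bounds

### 3.2.1 Randomized rules.

Write $S\succ_i a$ if voter $i$ ranks every member of $S$ strictly above $a$.

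LEMMA 3.2 (Charikar et al., 2024). *For every maximal lottery $q$ and every nonempty set $S$ of alternatives, $\Pr_{a\sim q,\,i}[S\succ_i a]\le(1-q(S))/2$.*

PROOF. If $q(S)=0$, apply the definition of $q$ to any $b\in S$. Otherwise, draw $b$ from $q$ conditioned on $S$. Since $s(a,b)+s(b,a)=1$,

$$\frac12\ \ge\ \mathbb E_b\sum_a q_a s(b,a)\ =\ \frac{q(S)}2+\sum_{a\notin S}q_a\,\mathbb E_b\,s(b,a)\ \ge\ \frac{q(S)}2+\Pr_{a\sim q,\,i}[S\succ_i a].\qquad\square$$

THEOREM 3.3. *Every maximal lottery $q$ satisfies $\mathbb E_{a\sim q}\,w(a)\ge\gamma/(2-\gamma)$. Hence $R_m(\gamma)\le(2-\gamma)/\gamma$ for all $m$.*

PROOF. Let $W=\mathbb E_{a\sim q}w(a)$. For $t\in[0,1)$, the set $S_t=\{c:w(c)>t\}$ is nonempty, and $\max_{c\preceq_i a}w(c)>t$ holds unless $S_t\succ_i a$. By (1) and Lemma 3.2,

$$W\ \ge\ \gamma\int_0^1\Big(1-\Pr_{a\sim q,\,i}[S_t\succ_i a]\Big)dt\ \ge\ \gamma\int_0^1\frac{1+q(S_t)}2\,dt\ =\ \frac{\gamma(1+W)}2.$$

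Rearranging proves the claim. □

### 3.2.2 Deterministic rules.

The key lemma shows that the veto process rounds a lottery at a cost of only $1/\gamma$.

THEOREM 3.4. *For all $m$ and $\gamma$,*

$$\mathrm{dist}_m(\text{LOTTERYVETO},\gamma)\le\frac{2-\gamma}{\gamma^2}.$$

PROOF. Let $a'$ be the winner, and let $x_{ic}$ be the amount that voter $i$ spends on $c$. Budgets and capacities both total $1$, so $\sum_c x_{ic}=1/n$ and $\sum_i x_{ic}=q_c$. The winner has capacity left until the end, so $x_{ic}>0$ implies $c\preceq_i a'$. By (1) and Theorem 3.3,

$$w(a')\ \ge\ \gamma\sum_{i,c}x_{ic}w(c)\ =\ \gamma\sum_c q_cw(c)\ \ge\ \frac{\gamma^2}{2-\gamma}.\qquad\square$$

## 3.3 Lower Bounds

### 3.3.1 Randomized rules.

PROPOSITION 3.5. *For all $m$ and $\gamma$, $R_m(\gamma)\ge\frac{m(2-\gamma)}{m\gamma+2(1-\gamma)}$. Hence $\sup_m R_m(\gamma)=(2-\gamma)/\gamma$.*

PROOF. For each alternative, take one voter who ranks it first and one voter with the reverse ranking. All pairwise elections are tied. Any rule gives some alternative $b$ probability at most $1/m$.

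Set $w(b)=1$ and $w(a)=\gamma/(2-\gamma)$ for $a\ne b$. Then (1) holds trivially at $b$. It holds with equality elsewhere, since $w(a)=\gamma(1+w(a))/2$. By Lemma 3.1(b), $w$ is realizable. The expected welfare of the rule is at most $\frac1m+(1-\frac1m)\frac{\gamma}{2-\gamma}$, which gives the bound. The second claim follows from Theorem 3.3. □

### 3.3.2 Deterministic rules.

Identify the alternatives with $\mathbb Z_m=\{0,\dots,m-1\}$. For $t=1,\dots,m$, the *rotation* $\sigma_t$ is the ranking $t\prec t+1\prec\dots\prec t-1$, listed from last to first. Expanding the logarithm gives

$$\gamma-\ln B_m=\sum_{r\ge1}\Big(\frac{\gamma^r}{r}-\frac{\gamma^{r+1}}{r+1}\Big)m^{-r}\ \in\ \Big[\Big(1-\frac\gamma2\Big)\frac\gamma m,\ \frac\gamma m\Big].\tag{3}$$

The coefficients are positive. Thus $B_m$ increases to $e^\gamma<1/(1-\gamma)$, and $C_m(\gamma)$ increases to $C_\infty(\gamma)$.

PROPOSITION 3.6. *For all $m$ and $\gamma$, $D_m(\gamma)\ge C_m(\gamma)$.*

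PROOF. Take one voter for each rotation. By cyclic symmetry, assume that the rule elects $m-1$. Let $\alpha=(1-\gamma/m)^{-1}$. Set $h_0(0)=0$ and $h_0(c)=\alpha^c$ for $1\le c\le m-1$.

In $\sigma_t$, the minimum of $h_0$ weakly below $c$ is $\alpha^t$ if $t\le c$, and $0$ otherwise. Since $\frac\gamma m\alpha^t=\alpha^t-\alpha^{t-1}$, we have $1+\frac\gamma m\sum_{t=1}^c\alpha^t=\alpha^c$. So (2) holds, with equality for $c\neq0$. Lemma 3.1(b) realizes $w=1-(1-\gamma)h_0$, under which the winner has welfare $1-(1-\gamma)B_m$. □

COROLLARY 3.7. *For every $\gamma$,*

$$C_\infty(\gamma)\ \le\ \sup_m D_m(\gamma)\ \le\ \frac{2-\gamma}{\gamma^2}\ \le\ \min\Big\{1.06,\ 1+\frac\gamma6\Big\}\cdot C_\infty(\gamma).$$

PROOF. Only the last inequality remains. We have

$$\frac{2-\gamma}{\gamma^2\,C_\infty(\gamma)}=(2-\gamma)\sum_{r\ge0}\frac{r+1}{(r+2)!}\gamma^r=\sum_{r\ge0}\frac{2-r^2}{(r+2)!}\gamma^r\ \le\ 1+\frac\gamma6-\frac{\gamma^2}{12}-\frac{7\gamma^3}{120}.$$

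On $[0,1]$ the cubic is maximized where $21\gamma^2+20\gamma=20$, and its value there is less than $1.058$. □

# 4 THE EXACT DETERMINISTIC OPTIMUM

## 4.1 When the Cycle Is the Hardest Profile

THEOREM 4.1. *If $m\le1/(5\gamma^2)$, then $D_m(\gamma)=C_m(\gamma)$.*

The idea is as follows. If every alternative could have regret above $B_m$, we could arrange some alternatives in a cycle, each doing badly when the next is optimal. We compare the ballots with the rotations of this cycle. Every ballot that is not a rotation ranks some additional alternative above its successor, which lowers that alternative's regret. When $m\gamma^2$ is small, this direct effect outweighs all indirect effects.

PROOF. Fix a profile. By Lemma 3.1(a) and Proposition 3.6, it suffices to find an alternative $a$ with $h(a)\le B_m$ for every solution $h$ of (2) with minimum $0$. Suppose there is none.

**Step 1: Reduction to a cycle.** For each $a$, choose a solution with $h(a)>B_m$, and an alternative $\phi(a)\ne a$ at which it vanishes. Delete all alternatives outside one cycle of $\phi$. Deletion only increases the minima in (2), so (2) is preserved. Since $B_m$ increases with $m$, we may rename the length of the cycle as $m$, and $5m\gamma^2\le1$ still holds.

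Write $B=B_m$ and label the cycle by $\mathbb Z_m$. For each $j$ we now have a solution $h_j\ge0$ of (2) with $h_j(j)=0$ and $h_j(j-1)>B$.

If $m=2$, then for some $j$ at least half of the voters rank $j-1$ above $j$. By (2), $h_j(j-1)\le(1-\gamma/2)^{-1}=B$, a contradiction. So $m\ge3$ and $\gamma<0.26$. Putting $\delta=B-1<e^\gamma-1$, we get

$$\delta\le1.15\gamma<0.3.\tag{4}$$

Next, replace $h_j$ by $\min\{h_j,B\}$. At an alternative $c$ with $h_j(c)\le B$, neither side of (2) changes. If $h_j(c)>B$, the left side falls by $h_j(c)-B$ and the right side by at most $\gamma(h_j(c)-B)$, so (2) becomes strict. Then raise all values below $1$, except $h_j(j)$, to $1$. This preserves (2), because its right side is monotone in $h$ and at least $1$. We may therefore assume that

$$h_j(j)=0,\qquad 1\le h_j(c)\le B\ \ (c\ne j),\qquad h_j(j-1)=B,\qquad\text{and (2) is strict at } j-1.$$

**Step 2: Counting descents.** Voter $i$ has a *descent* at $j$ if $j\prec_i j-1$. Every voter has a descent at her last-ranked alternative. She has no other descent exactly when her ranking is a rotation. Define:

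- $\theta_j$, the fraction of voters with a descent at $j$, and $\tau=\max_j\theta_j$;
- $\nu_j$, the fraction who rank $j$ last, and $d_j=\theta_j-\nu_j\ge0$;
- $\epsilon$, the fraction whose ranking is not a rotation.

Then $\sum_j\nu_j=1$, $\ \tau\ge1/m$ and $\sum_jd_j\ge\epsilon$.

Let $X_{ij}$ be the least $r\in\{1,\dots,m-1\}$ with $j+r\prec_i j$. If $i$ ranks $j$ last, let $X_{ij}=m$. In either case $i$ has a descent at $j+X_{ij}$. In particular, if her ranking is a rotation, she ranks $j+X_{ij}$ last.

Call $i$ *blocked* at $j$ if $j-1\prec_i j+X_{ij}\prec_i j$, and let $p_j$ be the fraction of voters blocked at $j$.

***Claim 1.*** *We have $d_j+p_j\le\epsilon$ for each $j$, and $\sum_jp_j\le\sum_jd_j$.*

Neither $d_j$ nor $p_j$ counts any rotation. The voters counted by $d_j$ have a descent at $j$, and those counted by $p_j$ do not. This proves the first inequality.

For the second, suppose that $i$ is blocked at $j$, and let $l=j+X_{ij}$. Then $i$ has a descent at $l$ but does not rank $l$ last. Moreover, $j-1$ is the first of $l-1,l-2,\dots$ that she ranks below $l$, because she ranks $j,\dots,l-1$ weakly above $j$. So for a fixed voter, $l$ determines $j$. Averaging over voters proves Claim 1.

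**Step 3: One inequality for each alternative.** Let $\kappa=\gamma\delta\epsilon$ and $G(x)=(1-\gamma x)^{-1/x}$, with $G(0)=e^\gamma$. The function $G$ is increasing on $[0,1]$, since $\ln G(x)=\sum_{r\ge1}\gamma^rx^{r-1}/r$.

***Claim 2.*** *For every $j$,*

$$(1+\kappa)\big[(1-\gamma\nu_j)G(\tau)-B\big]\ >\ \gamma\,(d_j-\delta p_j-\delta^2\epsilon).\tag{5}$$

Fix $j$, and write $X=X_{ij}$, $\ g(r)=h_j(j+r)$ and $\mu_r=\Pr_i[X=r]$. Then $\mu_m=\nu_j$, and $\mu_r\le\theta_{j+r}\le\tau$ for all $r$. For $0\le r\le m-1$, put

$$Y_r=1+\kappa+\gamma\sum_{k=1}^r\mu_k\,g(k).$$

Consider each voter's minimum in (2) at $j+r$, where $1\le r\le m-1$. If $X>r$, she ranks $j$ below $j+r$, so her minimum is $0$. If $X\le r$ and her ranking is a rotation, it is at most $g(X)$. In the remaining case it is at most $B\le g(X)+\delta$. Hence $g(r)\le Y_r$, which gives $(1-\gamma\mu_r)Y_r\le Y_{r-1}$. Iterating,

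$$Y_{m-1}\le(1+\kappa)\prod_{r=1}^{m-1}\frac1{1-\gamma\mu_r}=(1+\kappa)(1-\gamma\nu_j)\prod_{r=1}^{m}G(\mu_r)^{\mu_r}\le(1+\kappa)(1-\gamma\nu_j)G(\tau).\tag{6}$$

At $j-1$ we bound the minima more carefully.

- A voter with $X=m$ has minimum $0$.
- A voter counted by $d_j$ has $X<m$ and minimum $0\le g(X)-1$.
- A blocked voter has $X<m$ and minimum at most $g(X)+\delta$.
- Every other voter has $X<m$ and $j+X\preceq_i j-1$, so her minimum is at most $g(X)$.

Since (2) is strict at $j-1$, we obtain $B<Y_{m-1}-\kappa-\gamma d_j+\gamma\delta p_j$. Combining this with (6) and $\kappa(B-1)=\gamma\delta^2\epsilon$ proves Claim 2.

**Step 4: Two uses of (5).** Let $\Lambda(x)=(1-\gamma x)G(x)$, so that $B=\Lambda(1/m)$.

First, average (5) over $j$. The bracket averages to $(1-\gamma/m)\big(G(\tau)-G(1/m)\big)$, which is at most $G(\tau)-G(1/m)$. By Claim 1 and $\sum_jd_j\ge\epsilon$,

$$(1+\kappa)\big[G(\tau)-G(1/m)\big]\ >\ \gamma\epsilon\Big(\frac{1-\delta}{m}-\delta^2\Big).\tag{7}$$

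Second, apply (5) to a $j$ with $\theta_j=\tau$, so that $\nu_j=\tau-d_j$. By (4),

$$(1+\kappa)G(\tau)-1\le\frac{1+\gamma\delta}{1-\gamma}-1=\frac{\gamma B}{1-\gamma}\le1.76\gamma.$$

Using $\delta\le1.76\gamma$ and $d_j+p_j\le\epsilon$, we get

$$(1+\kappa)\big[\Lambda(1/m)-\Lambda(\tau)\big]\ <\ \gamma\,(1.76\gamma d_j+\delta p_j+\delta^2\epsilon)\ \le\ \gamma\epsilon\,(1.76\gamma+\delta^2).\tag{8}$$

To compare the left sides of (7) and (8), note that on $[0,1]$,

$$\frac{G'}{G}=\gamma^2\sum_{r\ge0}\frac{r+1}{r+2}(\gamma x)^r\le\gamma^2\Big(\frac12+\frac{2\gamma}3+\frac{\gamma^2}{1-\gamma}\Big)\le0.77\gamma^2\le\frac{\gamma^2}{1+\gamma}.$$

Thus $G'\le\gamma(\gamma G-G')\le-\gamma\Lambda'$. Integrating from $1/m$ to $\tau$ shows that the left side of (7) is at most $\gamma$ times the left side of (8). The strict inequalities force $\epsilon>0$. Dividing by $\gamma\epsilon$ and using (4),

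$$\frac{0.7}{m}<\frac{1-\delta}{m}<1.76\gamma^2+(1+\gamma)\delta^2\le\big(1.76+1.26\cdot1.15^2\big)\gamma^2<3.5\gamma^2.$$

This contradicts $5m\gamma^2\le1$. □

Given $\gamma$, a rule attaining this bound can be computed by linear programming. For each pair $a,b$, maximize $h(a)$ subject to (2), $h\ge0$ and $h(b)=0$. Then elect the $a$ whose largest value is smallest.

COROLLARY 4.2. *For all $m$ and $\gamma$, $C_m(\gamma)\le D_m(\gamma)\le(1+11\gamma)\,C_m(\gamma)$. In particular, as $\gamma\to0$, $D_m(\gamma)=(1+O(\gamma))\frac{2m}{\gamma(2+m\gamma)}$ uniformly in $m$.*

PROOF. By (3), the difference $1/C_m-1/C_\infty=(1-\gamma)(e^\gamma-B_m)$ is at most $\gamma/m$, and equals $(1+O(\gamma))\gamma/m$. If $5m\gamma^2\le1$, the first claim is Theorem 4.1. Otherwise, Corollary 3.7 gives

$$\frac{D_m}{C_m}\le\frac{2-\gamma}{\gamma^2}\Big(\frac1{C_\infty}+\frac\gamma m\Big)\le1+\frac\gamma6+10\gamma.$$

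The second claim follows because $1/C_\infty=(1+O(\gamma))\gamma^2/2$. □

## 4.2 When It Is Not

Theorem 4.1 does not extend to all $m$ and $\gamma$.

PROPOSITION 4.3. *If $\ln2<\gamma<1$, then $D_m(\gamma)>C_\infty(\gamma)>C_m(\gamma)$ for all sufficiently large $m$.*

The proof is in Appendix A. Starting from the cycle, a small fraction of voters exchange the two blocks of $\ell m$ alternatives at the top of their rankings. Per unit of such voters, the winner's regret rises by about $\gamma^2\ell^2(e^\gamma-1)$ through the other alternatives, and falls by about $\gamma^2\ell^2$ directly. The net change is positive when $e^\gamma>2$.

# 5 DISCUSSION

With unrestricted $m$, randomized rules achieve exactly $(2-\gamma)/\gamma$, which is the distortion of majority rule on two alternatives. COPELAND pays this factor twice. LOTTERYVETO pays it once, and then pays $1/\gamma$ for being deterministic. Corollary 3.7 shows that almost all of this second cost is unavoidable.

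## 5.1 Future Work

**The remaining deterministic gap.** The exact value of $\sup_mD_m(\gamma)$ remains open within the 6% window of Corollary 3.7. It exceeds $C_\infty(\gamma)$ when $\gamma>\ln2$. Does it equal $C_\infty(\gamma)$ for small $\gamma$?

**Randomized rules with few alternatives.** Is Proposition 3.5 tight for every $m$? If so, the rounding in Theorem 3.4, which applies to any lottery, would give a deterministic bound that improves as $m$ decreases.

# A SUPPLEMENTAL MATERIAL FOR SECTION 4

## A.1 Proof of Proposition 4.3

**Construction.** Let $L$ be an integer with $1\le L<m/4$, and put $\ell=L/m$. The top $2L$ alternatives of $\sigma_t$ form two blocks,

$$P_t=\{t-2L,\dots,t-L-1\}\qquad\text{and}\qquad Q_t=\{t-L,\dots,t-1\},$$

with $Q_t$ above $P_t$. Let $\sigma'_t$ be obtained by exchanging these blocks, keeping the order within each. Fix a rational $\epsilon\in(0,(1-\gamma)/4]$. For each $t$, give the ranking $\sigma_t$ to a $(1-\epsilon)/m$ fraction of voters and $\sigma'_t$ to an $\epsilon/m$ fraction. Every alternative is ranked first by someone. By cyclic symmetry, assume that the rule elects $m-1$.

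For $c,k\in\{1,\dots,m-1\}$, let $T(c,k)$ be the fraction of $t$ for which $k$ is the smallest label weakly below $c$ in $\sigma_t$. Define $T'$ in the same way from the $\sigma'_t$, and let $T_\epsilon=(1-\epsilon)T+\epsilon T'$. These matrices are substochastic, since the smallest label may also be $0$. Define

$$h_\epsilon=(I-\gamma T_\epsilon)^{-1}\mathbf 1\ \text{ on }\{1,\dots,m-1\},\qquad h_\epsilon(0)=0.$$

Then $1\le h_\epsilon(c)\le1/(1-\gamma)$ for $c\ne0$. At $\epsilon=0$ we recover $h_0(c)=\alpha^c$ from Proposition 3.6.

***Claim 1.*** *The vector $h_\epsilon$ satisfies (2).*

By the definition of $h_\epsilon$, it suffices to show that it is nondecreasing in the label. Let $1\le c\le m-2$. If a ranking places $c+1$ immediately above $c$, the smallest label weakly below them is the same. This holds for all rankings except $\sigma_{c+1}$ and three of the $\sigma'_t$. In $\sigma_{c+1}$, the smallest label is $0$ for $c$, and $c+1$ for $c+1$. Therefore

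$$h_\epsilon(c+1)-h_\epsilon(c)\ge\frac\gamma m\Big(1-\epsilon-\frac{3\epsilon}{1-\gamma}\Big)\ge0,$$

which proves Claim 1.

By Lemma 3.1(b), it remains to choose the parameters so that $h_\epsilon(m-1)>e^\gamma$. Let $\xi=\gamma(T'-T)h_0$ and $y=(I-\gamma T)^{-1}\xi$. The inverses above have $\ell_\infty$ operator norm at most $1/(1-\gamma)$, so the resolvent identity gives

$$h_\epsilon(m-1)=B_m+\epsilon\,y(m-1)+O(\epsilon^2).\tag{9}$$

Here and below, implied constants depend only on $\gamma$. Solving the recurrence $y(c)=\xi(c)+\frac\gamma m\sum_{k=1}^cy(k)$ yields

$$y(m-1)=\xi(m-1)+(\alpha-1)\sum_{c=1}^{m-1}\alpha^{m-1-c}\,\xi(c).\tag{10}$$

***Claim 2.*** *We have $y(m-1)=\gamma^2\ell^2(e^\gamma-2)+O(\ell^3+1/m)$.*

In passing from $\sigma_t$ to $\sigma'_t$, the smallest label weakly below $c\neq0$ changes only in the following cases.

1. $1\le t\le L$ and $c\in P_t$. The label changes from $t$ to $0$, so its $h_0$-value changes by $-1+O(\ell)$. There are $L^2$ such pairs $(t,c)$, all with $c\ge m-2L$.
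2. $L<t\le2L$ and $c\in Q_t$. The label changes from $0$ to $t-L$, so its value changes by $1+O(\ell)$. There are $L^2$ such pairs, all with $c\le2L$.
3. $L<t\le2L$, $\ c\in P_t$ and $c\ge m-L$. The label changes from $t$ to $t-L$, so its value changes by $-\gamma\ell+O(\ell^2)$. There are at most $L^2$ such pairs.

Each change enters $\xi(c)$ with the factor $\gamma/m$. The weight $\alpha^{m-1-c}$ is $1+O(\ell)$ in cases 1 and 3, and $e^\gamma+O(\ell)$ in case 2. Also $\alpha-1=(1+O(\ell))\gamma/m$. So the second term of (10) is $\gamma^2\ell^2(e^\gamma-1)+O(\ell^3)$.

The alternative $c=m-1$ occurs once in case 1 and $L-1$ times in case 3. Hence $\xi(m-1)=-\gamma^2\ell^2+O(\ell^3+1/m)$. Adding the two terms proves Claim 2.

**Choice of parameters.** Since $e^\gamma>2$, we can fix $\ell_0>0$ so small that, with $L=\lfloor\ell_0m\rfloor$, Claim 2 gives $y(m-1)\ge c_0$ for some constant $c_0>0$ and all large $m$. Next fix $\epsilon$, independently of $m$, so small that (9) gives $h_\epsilon(m-1)\ge B_m+\epsilon c_0/2$. Since $B_m\to e^\gamma$, this exceeds $e^\gamma$ for all large $m$. Therefore

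$$D_m(\gamma)\ \ge\ \frac1{1-(1-\gamma)h_\epsilon(m-1)}\ >\ C_\infty(\gamma).\qquad\square$$
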